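\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{formula}{Formula}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newcommand{\rmk}{\textit{Remark. }}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Res}{\mathrm{Res}}

\begin{document}

\title{The kernel of the regulator constant pairing for an arbitrary finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textsc{Abstract -} {\small Let $G$ be a finite group and let $p$ be a prime. The $p$-adic valuation of regulator constants defines a pairing between Brauer relations of $G$ and $G$-lattices, which vanishes on relations in characteristic $p$. Torzewski determined its kernel on permutation lattices when the Sylow $p$-subgroups of $G$ are cyclic. He asked for a description of the groups whose permutation pairing is degenerate, and left open whether general lattices detect the relations missed by permutation lattices. We answer both questions for all $G$ and $p$. The permutation pairing is diagonal in the idempotents of the Burnside algebra, its entries are derivatives at $s=1$ of probabilities of generation, and it is degenerate exactly when $G$ has a subquotient of one of two explicit types. On the other hand, every relation which fails in characteristic $p$ is detected by an explicit lattice. For odd $p$, we deduce a classification of the relations whose Tamagawa quotient is prime to $p$ for all semistable elliptic curves.

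\medskip
\noindent 2020 Mathematics Subject Classification: Primary 20C10, Secondary 19A22, 11R33, 11G05}

\section{Setting and statement of the main results}\label{intro}

For a finite group $G$ and a subgroup $K$, let $[K]$ be the class of the $G$-set $G/K$ in the Burnside ring of $G$. An element $\Theta=\sum_K n_K[K]$ with $n_K\in\Z$ is a \emph{$G$-relation} (or Brauer relation) if the virtual representation $\sum_K n_K\Q[G/K]$ is zero. If $M$ is a $\Z[G]$-lattice with a positive definite $G$-invariant pairing $\langle-,-\rangle$, its \emph{regulator constant} is
\[
\C_\Theta(M)=\prod_K\det\Big(\tfrac{1}{|K|}\langle-,-\rangle_{|M^K}\Big)^{n_K}\in\Q_{>0}.
\]
It does not depend on the pairing (\cite{DD}, Theorem 2.17). These constants describe quotients of regulators of units, of higher $K$-groups and of Mordell--Weil groups in Galois extensions of number fields (see \cite{DD}, \cite{Ba1}, \cite{BS}). One would therefore like to know which relations have nontrivial regulator constants, and which lattices these constants can tell apart.

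Fix a prime $p$ and let $v_p$ be the $p$-adic valuation. We call $\Theta$ a \emph{relation in characteristic $p$} if $\sum_K n_K\Z_p[G/K]=0$ as a virtual $\Z_p[G]$-lattice. Let $B(G)$ be the Burnside ring tensored with $\Q$, and let $R_p\subseteq R_0\subseteq B(G)$ be the subspaces spanned by the relations in characteristic $p$ and by all relations. Let $A$ be the $\Q$-span, in the representation algebra of $\Z_p[G]$, of the lattices $M$ with $M\otimes\Q_p$ self-dual. Let $A_{\mathrm{perm}}\subseteq A$ be the span of the lattices $\Z_p[G/K]$, and $A_{\mathrm{cyc}}$ the span of those with $K$ cyclic. The number $v_p(\C_\Theta(M))$ is defined in the same way for lattices in $A$, using any non-degenerate invariant pairing. It is additive in both variables and vanishes if $\Theta\in R_p$ or $M\in A_{\mathrm{cyc}}$. Following Torzewski \cite{To}, we obtain the \emph{regulator constant pairing}
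\begin{equation}\label{full}
R_0/R_p\times A\longrightarrow\Q
\end{equation}
and the \emph{permutation pairing}
\begin{equation}\label{perm}
R_0/R_p\times A_{\mathrm{perm}}/A_{\mathrm{cyc}}\longrightarrow\Q .
\end{equation}

Here is what is known about them. The two spaces in (\ref{perm}) have the same dimension. Torzewski proved that (\ref{perm}) is non-degenerate, so that (\ref{full}) has trivial left kernel, when the Sylow $p$-subgroups of $G$ are cyclic (\cite{To}, Theorem 1.1). He also found a family of groups for which (\ref{perm}) is degenerate, including $C_3\times C_3\times S_3$ for $p=3$ (\cite{To}, Section 7.2). Two problems were left open:
\begin{itemize}
\item describe the groups for which (\ref{perm}) is degenerate (\cite{To}, Question 3.13);
\item decide whether (\ref{full}) can have trivial left kernel for such a group. This was unknown even for $C_3\times C_3\times S_3$ (see the introduction and Section 3.2 of \cite{To}).
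\end{itemize}

To state the answers we need one invariant. A finite group $H$ is \emph{$p$-hypoelementary} if $H=P\rtimes C$, where $P$ is a $p$-group and $C$ is cyclic of order prime to $p$. The Frattini quotient $V_H=P/\Phi(P)$ is then a semisimple $\F_p[C]$-module. We set
\[
z(H)=\#\left\{\begin{array}{c}\text{isomorphism classes of nontrivial}\\ \text{simple submodules of }V_H\end{array}\right\}+
\begin{cases}1&\text{if }\dim V_H^C\geq2,\\ 0&\text{otherwise.}\end{cases}
\]
Thus $z(H)=0$ if and only if $H$ is cyclic. The presence of a subgroup with $z(H)\ge 2$ can be expressed as follows.

\begin{lemma}\label{sections}
A finite group $G$ has a $p$-hypoelementary subgroup $H$ with $z(H)\geq2$ if and only if it has a subquotient of one of the types
\[
(\mathrm{I}_p)\quad (W_1\oplus W_2)\rtimes C,\qquad\qquad(\mathrm{II}_p)\quad C_p\times C_p\times(W_1\rtimes C),
\]
where $C$ is cyclic of order prime to $p$, the $W_i$ are nontrivial simple $\F_p[C]$-modules, and $W_1\not\cong W_2$ in type $(\mathrm{I}_p)$.
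\end{lemma}
\begin{proof}
If $z(H)\geq 2$, then $V_H$ has a quotient $W_1\oplus W_2$ or $\F_p^2\oplus W_1$, so $H$ has a quotient of the required type.

Conversely, suppose that $\pi:S\to U\rtimes C$ is surjective, where $S\leq G$ and $U$ is one of these two modules. Let $P$ be a Sylow $p$-subgroup of $\pi^{-1}(U)$, so that $\pi(P)=U$. By the Frattini argument, some $c\in N_S(P)$ maps to a generator of $C$. Replacing $c$ by its prime-to-$p$ part does not change its image in $C$. Then $H=P\langle c\rangle$ is $p$-hypoelementary and $V_H$ maps equivariantly onto $U$. Hence $z(H)\geq2$.
\end{proof}

For $H\leq G$, let $m_H:B(G)\to\Q$ be the ring homomorphism which sends a $G$-set $X$ to $|X^H|$. Our main result solves both problems.

\begin{teo}\label{main}
Let $G$ be any finite group and let $p$ be any prime.
\begin{itemize}
\item[(a)] A $G$-relation $\Theta$ satisfies $v_p(\C_\Theta(M))=0$ for all permutation lattices $M$ if and only if $m_H(\Theta)=0$ for every $p$-hypoelementary $H\leq G$ with $z(H)=1$. The rank of (\ref{perm}) is the number of conjugacy classes of such subgroups.
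\item[(b)] The pairing (\ref{perm}) is degenerate if and only if $G$ has a subquotient of type $(\mathrm{I}_p)$ or $(\mathrm{II}_p)$.
\item[(c)] The left kernel of (\ref{full}) is trivial. More precisely, if a $G$-relation $\Theta$ is not a relation in characteristic $p$, then $v_p(\C_\Theta(M))\neq0$ for some $\Z[G]$-lattice $M$.
\end{itemize}
\end{teo}

In particular (\ref{perm}) is non-degenerate for all nilpotent groups. The theorem is a consequence of two explicit formulas, to which Sections \ref{secperm} and \ref{secaug} are devoted. Below, $\varphi$ is Euler's function.

\begin{formula}\label{f1}
For every $G$-relation $\Theta$ and every finite $G$-set $X$,
\[
v_p(\C_\Theta(\Z[X]))=-\sum_H\frac{\delta(H)}{(N_G(H):H)}\,m_H(\Theta)\,m_H(X),
\]
where $H=P\rtimes C$ runs over the conjugacy classes of $p$-hypoelementary subgroups with $z(H)=1$. The nonzero rational number $\delta(H)$ is given as follows. If $V_H=\F_p^r$ with trivial action and $r\geq2$, then
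\[
\delta(H)=\frac{\varphi(|C|)}{|C|}\Big(1-\frac1p\Big)\prod_{j=1}^{r-2}(1-p^j).
\]
If $V_H=\F_p^\epsilon\oplus W^r$, with $\epsilon\in\{0,1\}$, $r\geq1$ and $W$ a nontrivial simple module of dimension $f$, then
\[
\delta(H)=f\,\frac{\varphi(|C|)}{|C|}\Big(1-\frac1p\Big)^{\epsilon}\,\prod_{j=1}^{r-1}(1-p^{fj}).
\]
\end{formula}

\begin{formula}\label{f2}
Let $H=P\rtimes C$ be a $p$-hypoelementary subgroup of $G$ with $P\neq1$. Let $X_H$ be the disjoint union of the $H$-sets $H/Q$, for $Q$ a maximal subgroup of $P$, and let $J_H$ be the kernel of the augmentation $\Z[X_H]\to\Z$. Then, for every $G$-relation $\Theta$,
\[
v_p\left(\frac{\C_\Theta(\Ind_H^G\Z[X_H])}{\C_\Theta(\Ind_H^GJ_H)\,\C_\Theta(\Z[G/H])}\right)=\frac{2}{|C|}\sum_{P\leq H'\leq H}\varphi\big((H':P)\big)\,m_{H'}(\Theta).
\]
\end{formula}

Part (a) of the theorem has an arithmetic translation, which we establish in Section \ref{sectam}. For an elliptic curve $E$ over a number field $F$, let $c(E/F)$ be the product of its Tamagawa numbers at the finite places. Quotients of these products are what forces Selmer groups to be large in \cite{DD} and \cite{Ba3}. The next result says exactly which relations can produce a power of $p$ in this way from a semistable curve.

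\begin{teo}\label{tam}
Let $p$ be odd and let $\Theta=\sum n_K[K]$ be a $G$-relation. The following are equivalent.
\begin{itemize}
\item[(i)] For every Galois extension of number fields $L/k$ with group $G$ and every semistable elliptic curve $E/k$, the number $\prod_K c(E/L^K)^{n_K}$ is a $p$-adic unit.
\item[(ii)] $m_H(\Theta)=0$ for every $p$-hypoelementary $H\leq G$ with $z(H)=1$.
\end{itemize}
\end{teo}

Torzewski reduces to $p$-hypoelementary groups and, for those with cyclic Sylow $p$-subgroup, proves that an explicit matrix is invertible. Our proof of Formula \ref{f1} avoids such matrices. The permutation pairing is the product of $B(G)$ followed by a linear form, so the primitive idempotents diagonalize it. The diagonal entries turn out to be derivatives at $s=1$ of Hall's Dirichlet polynomials \cite{Ha}, whose inverses are known as probabilistic zeta functions. Gasch\"utz \cite{Ga} factorized these polynomials for soluble groups, and $z(H)$ is their order of vanishing at $s=1$. The same derivative was studied for other reasons by Shareshian \cite{Sh}, who proved a conjecture of Boston by showing that it vanishes unless the group is $\ell$-hypoelementary for some prime $\ell$. For earlier results on the regulator constant of the trivial lattice, see \cite{BD} and \cite{To}. Formula \ref{f2} rests on the observation that the regulator constant of an augmentation kernel involves greatest common divisors of orbit lengths, and these recover the information lost at multiple zeros.

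\medskip
\emph{Conventions and results used without proof}
\begin{itemize}
\item We write $\mu$ for the M\"obius function of the lattice of subgroups. The maps $m_H$, for $H$ up to conjugacy, identify $B(G)$ with a product of copies of $\Q$. The corresponding primitive idempotents are (\cite{Gl}, \cite{Yo})
\begin{equation}\label{idem}
e_H=\frac{1}{|N_G(H)|}\sum_{K\leq H}|K|\,\mu(K,H)\,[K].
\end{equation}
\item For finite $G$-sets $X$ and $Y$, one has $\Q[X]\cong\Q[Y]$ if and only if $|X^H|=|Y^H|$ for all cyclic $H$. By Conlon's theorem (\cite{Co}, see also \cite{CR}, \S81), $\Z_p[X]\cong\Z_p[Y]$ if and only if $|X^H|=|Y^H|$ for all $p$-hypoelementary $H$. Hence $R_0$ is spanned by the $e_H$ with $H$ not cyclic, and $R_p$ by the $e_H$ with $H$ not $p$-hypoelementary.
\item If $\Theta$ is a relation in characteristic $p$, then $v_p(\C_\Theta(M))=0$ for every lattice $M$ (\cite{Ba1}, \cite{To}).
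\item If $M$ is a $\Z[H]$-lattice, then $\C_\Theta(\Ind_H^GM)=\C_{\Res_H\Theta}(M)$, where $\Res_H$ is the restriction of $G$-sets to $H$ (\cite{DD}, Section 2).
\end{itemize}

\section{A formula relating regulator constants and probabilities of generation}\label{secperm}

This section contains the proofs of Formula \ref{f1} and of parts (a) and (b) of Theorem \ref{main}. Define $\Q$-linear maps $\lambda:B(G)\to\mathbb{R}$ and, for each prime $\ell$, $\lambda_\ell:B(G)\to\Q$ by
\[
\lambda([K])=\log|K|,\qquad\lambda_\ell([K])=v_\ell(|K|).
\]
Thus $\lambda=\sum_\ell\lambda_\ell\log\ell$.

\begin{lemma}\label{product}
For a $G$-relation $\Theta=\sum n_K[K]$ and a finite $G$-set $X$, we have
\[
\C_\Theta(\Z[X])=\prod_K\ \prod_{x\in K\backslash X}|K_x|^{-n_K},
\]
where $K_x$ is the stabilizer of $x$ in $K$. Consequently
\[
\log\C_\Theta(\Z[X])=-\sum_H m_H(\Theta)\,m_H(X)\,\lambda(e_H),
\]
where $H$ runs over the conjugacy classes of non-cyclic subgroups. The same holds with $v_p$ and $\lambda_p$ in place of $\log$ and $\lambda$.
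\end{lemma}
\begin{proof}
Take the pairing for which $X$ is an orthonormal basis. The sums over the $K$-orbits form an orthogonal basis of $\Z[X]^K$, and the sum over the orbit of $x$ has squared length $(K:K_x)$. This gives the first equality.

In $B(G)$ we have $[K]\cdot X=\sum_{x\in K\backslash X}[K_x]$, so the first equality reads $\log\C_\Theta(\Z[X])=-\lambda(\Theta\cdot X)$. Finally, $\Theta\cdot X=\sum_H m_H(\Theta)m_H(X)e_H$, and $m_H(\Theta)=0$ for cyclic $H$. The argument for $v_p$ is identical.
\end{proof}

For a finite group $H$, set
\[
\PP_H(s)=\sum_{K\leq H}\frac{\mu(K,H)}{(H:K)^s}.
\]
If $t$ is a positive integer, M\"obius inversion shows that $\PP_H(t)$ is the proportion of $t$-tuples which generate $H$ (\cite{Ha}). In particular, $\PP_H(1)=0$ when $H$ is not cyclic.

\begin{lemma}\label{derivative}
If $H\leq G$ is not cyclic, then
\[
\lambda(e_H)=\frac{\PP_H'(1)}{(N_G(H):H)}.
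\]
If $H$ is not $p$-hypoelementary, then $\lambda_p(e_H)=0$.
\end{lemma}
\begin{proof}
Differentiating, we find
\[
\PP_H'(1)=\sum_{K\leq H}\frac{\mu(K,H)}{(H:K)}\log|K|-\PP_H(1)\log|H|=\frac1{|H|}\sum_{K\leq H}|K|\,\mu(K,H)\log|K|.
\]
Comparison with (\ref{idem}) proves the first assertion. If $H$ is not $p$-hypoelementary, then $Ne_H$ is a relation in characteristic $p$ for some positive integer $N$. Hence $N\lambda_p(e_H)=-v_p(\C_{Ne_H}(\Z))=0$.
\end{proof}

The following factorization is a special case of Gasch\"utz's formula \cite{Ga}. We include a proof because the exact ranges of the products are essential here.

\begin{lemma}\label{gasch}
Let $H=P\rtimes C$ be $p$-hypoelementary. Write $V_H=\F_p^{r_0}\oplus\bigoplus_WW^{r_W}$, where $W$ runs over the nontrivial simple $\F_p[C]$-modules up to isomorphism. Then
\[
\PP_H(s)=\prod_{\ell\,\mid\,|C|}(1-\ell^{-s})\ \prod_{i=0}^{r_0-1}(1-p^{i-s})\ \prod_W\prod_{i=1}^{r_W}(1-|W|^{i-s}),
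\]
where $\ell$ runs over primes. In particular, $\PP_H$ vanishes to order exactly $z(H)$ at $s=1$. If $z(H)=1$, then $\PP_H'(1)=\delta(H)\log p$.
\end{lemma}
\begin{proof}
Both sides are Dirichlet polynomials, so it suffices to compare them at every positive integer $t$. Since $P$ is normal in $H$, we have $\Phi(P)\leq\Phi(H)$. We may therefore assume that $H=V\rtimes C$ with $V=V_H$.

The proportion of $t$-tuples generating $C$ is $\prod_\ell(1-\ell^{-t})$. Fix such a tuple $(c_1,\dots,c_t)$. Let $\mathcal F$ be the free group on $x_1,\dots,x_t$, let $\mathcal R$ be the kernel of the map $\mathcal F\to C$ sending $x_i$ to $c_i$, and put $\overline{\mathcal R}=\mathcal R/[\mathcal R,\mathcal R]\mathcal R^p$. The chain complex of the Cayley graph of $C$ gives an exact sequence of $\F_p[C]$-modules
\[
0\to\overline{\mathcal R}\to\F_p[C]^t\to\F_p[C]\to\F_p\to0.
\]
By Maschke's theorem, $\overline{\mathcal R}$ is a direct summand of $\F_p[C]^t$ and is isomorphic to $\F_p\oplus\F_p[C]^{t-1}$.

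For $(u_1,\dots,u_t)\in V^t$, the homomorphism $\mathcal F\to H$ sending $x_i$ to $u_ic_i$ is surjective if and only if it maps $\mathcal R$ onto $V$. The induced map $\overline{\mathcal R}\to V$ is the restriction of the $\F_p[C]$-linear map $\F_p[C]^t\to V$ which sends the $i$-th basis vector to $u_i$. As $\overline{\mathcal R}$ is a direct summand, each element of $\mathrm{Hom}_C(\overline{\mathcal R},V)$ arises from the same number of tuples $(u_i)$. We thus need the proportion of surjections in $\mathrm{Hom}_C(\overline{\mathcal R},V)$.

This can be computed on each isotypic component. Since $C$ is abelian, a simple module $W$ occurs once in $\F_p[C]$, and its endomorphism field has $|W|$ elements. The proportion of surjections among the maps $W^a\to W^r$ is therefore $\prod_{i=0}^{r-1}(1-|W|^{i-a})$. Here $a=t$ if $W$ is trivial and $a=t-1$ otherwise. This proves the product formula.

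The factors vanishing at $s=1$ are those with $i=1$. There are $z(H)$ of them, and each has a simple zero. The derivative of $1-|W|^{1-s}$ at $s=1$ is $\dim W\cdot\log p$. When $z(H)=1$, evaluating the remaining factors at $s=1$ gives the stated value.
\end{proof}

We can now prove Formula \ref{f1}. Let $H$ be a non-cyclic $p$-hypoelementary subgroup. By Lemmas \ref{derivative} and \ref{gasch},
\begin{equation}\label{eigen}
\sum_\ell\lambda_\ell(e_H)\log\ell=\lambda(e_H)=
\begin{cases}\dfrac{\delta(H)\log p}{(N_G(H):H)}&\text{if }z(H)=1,\\[2ex] 0&\text{if }z(H)\geq2.\end{cases}
\end{equation}
The logarithms of the primes are linearly independent over $\Q$. So $\lambda_p(e_H)$ equals $\delta(H)/(N_G(H):H)$ in the first case and $0$ in the second. For all other non-cyclic subgroups, $\lambda_p(e_H)=0$ by Lemma \ref{derivative}. Substituting these values in Lemma \ref{product} gives Formula \ref{f1}.

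\begin{prop}\label{diag}
The images of the $e_H$, for $H$ running over the conjugacy classes of non-cyclic $p$-hypoelementary subgroups, form a basis of each of the two spaces in (\ref{perm}). In these bases the pairing is diagonal, and the entry at $H$ is nonzero if and only if $z(H)=1$. Hence both kernels are spanned by the $e_H$ with $z(H)\geq2$.
\end{prop}
\begin{proof}
For $R_0/R_p$, the first assertion follows from the description of $R_0$ and $R_p$ in Section \ref{intro}. The map $X\mapsto\Z_p[X]$ identifies $B(G)/R_p$ with $A_{\mathrm{perm}}$. The elements $[K]$ with $K$ cyclic span the same subspace of $B(G)$ as the $e_K$ with $K$ cyclic: one inclusion is given by (\ref{idem}), and the dimensions agree. This proves the assertion for $A_{\mathrm{perm}}/A_{\mathrm{cyc}}$. The rest is Formula \ref{f1}, extended by bilinearity.
\end{proof}

Part (a) of Theorem \ref{main} follows because $\Theta=\sum_Hm_H(\Theta)e_H$. Part (b) follows from the proposition and Lemma \ref{sections}. We also obtain an exact criterion for regulator constants to classify permutation lattices.

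\begin{prop}\label{classify}
Suppose that $G$ has no subquotient of type $(\mathrm{I}_p)$ or $(\mathrm{II}_p)$. Let $X$ and $Y$ be finite $G$-sets with $\Q[X]\cong\Q[Y]$ and $v_p(\C_\Theta(\Z[X]))=v_p(\C_\Theta(\Z[Y]))$ for all $\Theta$. Then $\Z_p[X]\cong\Z_p[Y]$.

If $G$ does have such a subquotient, there are finite $G$-sets $X$ and $Y$ with $\Q[X]\cong\Q[Y]$ and $\C_\Theta(\Z[X])=\C_\Theta(\Z[Y])$ for all $\Theta$, but $\Z_p[X]\not\cong\Z_p[Y]$.
\end{prop}
\begin{proof}
In the first case, every $p$-hypoelementary subgroup $H$ has $z(H)\leq1$. If $z(H)=0$, then $H$ is cyclic and $|X^H|=|Y^H|$. If $z(H)=1$, the same equality follows from Formula \ref{f1} applied to a multiple of $e_H$. We conclude by Conlon's theorem.

In the second case, take $H$ with $z(H)\geq2$ and write $Ne_H=X-Y$ with $N$ a positive integer. Then $\Q[X]\cong\Q[Y]$, while $\Z_p[X]\not\cong\Z_p[Y]$ because $|X^H|\neq|Y^H|$. The regulator constants agree by Lemma \ref{product} and (\ref{eigen}).
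\end{proof}

By \cite{Ba2}, two rationally isomorphic lattices are factor equivalent exactly when they have the same regulator constants. So factor equivalence of permutation lattices implies local isomorphism at all primes if and only if $G$ has no subquotient of type $(\mathrm{I}_p)$ or $(\mathrm{II}_p)$ for any $p$.

\medskip
\rmk The criterion is easy to apply, as the following cases show.
\begin{itemize}
\item If the Sylow $p$-subgroups of $G$ are cyclic, then $\dim V_H\leq1$ for all $H$, and we recover Torzewski's theorem.
\item If $G$ has a normal $p$-complement, then $C$ acts trivially on $V_H$ for every $H=P\rtimes C\leq G$. So (\ref{perm}) is non-degenerate. This covers all nilpotent groups at all primes.
\item A group of type $(\mathrm{I}_p)$ has $|W_1||W_2|\geq25$ and $|C|\geq3$. Comparing with type $(\mathrm{II}_p)$, we see that the smallest group with a degenerate pairing is $C_2\times C_2\times A_4$, of order $48$, for $p=2$.
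\item For $G=S_n$, the pairing (\ref{perm}) is degenerate if and only if $n\geq8$ for $p=2$, $n\geq9$ for $p=3$, and $n\geq2p$ for $p\geq5$. Indeed, in these ranges $S_n$ contains respectively $C_2\times C_2\times A_4$, $C_3\times C_3\times S_3$, and $\F_p^2\rtimes\F_p^\times$ with $a$ acting as $\mathrm{diag}(a,a^{-1})$. Conversely, $z(H)\geq2$ forces $\dim V_H\geq4$, $3$, $2$ respectively. This is impossible below the stated ranges: the Sylow $2$-subgroup of $S_7$ is non-abelian of order $16$, the Sylow $3$-subgroup of $S_8$ has order $9$, and the Sylow $p$-subgroup of $S_{2p-1}$ has order $p$.
\end{itemize}

\section{Computations with augmentation kernels}\label{secaug}

We turn to Formula \ref{f2} and part (c) of Theorem \ref{main}. The first step is a Gram determinant calculation of a kind familiar from regulators of $S$-units (compare \cite{Ba1}).

\begin{lemma}\label{aug}
Let $H$ be a finite group, $X$ a non-empty finite $H$-set, and $J$ the kernel of the augmentation $\Z[X]\to\Z$. For $K\leq H$, let $d_K$ be the greatest common divisor of the lengths of the $K$-orbits on $X$. Then, for every $H$-relation $\Psi=\sum a_K[K]$,
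\[
\frac{\C_\Psi(\Z[X])}{\C_\Psi(J)\,\C_\Psi(\Z)}=\prod_Kd_K^{2a_K}.
\]
\end{lemma}
\begin{proof}
Make $X$ orthonormal and restrict the pairing to $J$. The augmentation is the scalar product with the $H$-fixed vector $\sum_{x\in X}x$, of squared length $|X|$. It maps $\Z[X]^K$ onto $d_K\Z$ with kernel $J^K$. Hence the orthogonal projection of $\Z[X]^K$ on the line spanned by this vector is generated by a vector of squared length $d_K^2/|X|$. It follows that
\[
\det\Big(\tfrac1{|K|}\langle-,-\rangle_{|\Z[X]^K}\Big)=\frac{d_K^2}{|K|\,|X|}\det\Big(\tfrac1{|K|}\langle-,-\rangle_{|J^K}\Big).
\]
Raise this to the power $a_K$ and multiply over $K$. We have $\prod_K|K|^{-a_K}=\C_\Psi(\Z)$. The factor $|X|$ disappears, because $\sum a_K$ is the multiplicity of the trivial representation in $\sum a_K\Q[H/K]$ and is thus zero.
\end{proof}

\begin{lemma}\label{gcd}
Let $H=P\rtimes C$ and $X=X_H$ be as in Formula \ref{f2}. For every $K\leq H$,
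\[
v_p(d_K)=\frac1{|C|}\sum_{P\leq H'\leq H}\varphi\big((H':P)\big)\,\big|(H/K)^{H'}\big|.
\]
\end{lemma}
\begin{proof}
We show that both sides equal $1$ if $P\leq K$ and $0$ otherwise.

The Sylow $p$-subgroup of $K$ is $K\cap P$. If $P\not\leq K$, then $K\cap P$ lies in a maximal subgroup $Q$ of $P$. The $K$-orbit of the trivial coset in $H/Q$ then has length prime to $p$, so $v_p(d_K)=0$. If $P\leq K$, the stabilizer in $K$ of any point of $X_H$ is a maximal subgroup of $P$. All orbits then have length $p\,(K:P)$, so $v_p(d_K)=1$.

The right-hand side is the average, over the elements of the cyclic group $H/P$, of their numbers of fixed points on $(H/K)^P$. It is therefore the number of orbits of $H/P$ on this set. Since $P$ is normal, $(H/K)^P$ is all of $H/K$ if $P\leq K$ and is empty otherwise.
\end{proof}

To obtain Formula \ref{f2}, put $\Psi=\Res_H\Theta=\sum_{K\leq H}a_K[K]$. By the compatibility of regulator constants with induction and by Lemma \ref{aug}, the left-hand side of the formula is $2\sum_Ka_Kv_p(d_K)$. Lemma \ref{gcd} turns this into the right-hand side, since $\sum_Ka_K|(H/K)^{H'}|=m_{H'}(\Theta)$ for $H'\leq H$.

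The next proposition contains part (c) of Theorem \ref{main} and specifies a finite set of test lattices.

\begin{prop}\label{left}
Let $\Theta$ be a $G$-relation. Suppose that $v_p(\C_\Theta(M))=0$ for all the lattices $M=\Z[G/K]$, and for the lattices $M=\Ind_H^GJ_H$ with $H$ $p$-hypoelementary and $z(H)\geq2$. Then $\Theta$ is a relation in characteristic $p$.
\end{prop}
\begin{proof}
By Conlon's theorem, we must show that $m_H(\Theta)=0$ for every $p$-hypoelementary subgroup $H=P\rtimes C$. We use induction on $|H|$. If $z(H)=0$, then $H$ is cyclic and the claim holds because $\Theta$ is a relation. If $z(H)=1$, it holds by part (a) of Theorem \ref{main}.

If $z(H)\geq2$, the left-hand side of Formula \ref{f2} vanishes by hypothesis. The subgroups $H'$ on the right-hand side are $p$-hypoelementary, so the terms with $H'\neq H$ vanish by induction. What remains is $\varphi(|C|)\,m_H(\Theta)=0$.
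\end{proof}

\rmk Consider Torzewski's example $G=C_3^2\times S_3$ with $p=3$. Let $\Theta$ be the exterior product of the two relations
\[
[1]-\sum_{U\leq C_3^2,\ |U|=3}[U]+3[C_3^2]\qquad\text{and}\qquad[1]-2[C_2]-[C_3]+2[S_3].
\]
Then $m_H(\Theta)=0$ unless $H$ projects onto both factors. The factors have no nontrivial common quotient, so this forces $H=G$, and $\Theta=6e_G$. By Proposition \ref{diag}, $\Theta$ spans the left kernel of (\ref{perm}). On the other hand, Formula \ref{f2} gives $v_3(\C_\Theta(J_G))=-6$.

\section{Computations with Tamagawa numbers}\label{sectam}

It remains to prove Theorem \ref{tam}. Throughout this section $p$ is odd and $\Theta=\sum n_K[K]$ is a fixed $G$-relation.

Let $L/k$ be a Galois extension of number fields with group $G$, and let $E/k$ be a semistable elliptic curve. For a finite place $v$ of $k$, set
\[
c_v(\Theta)=\prod_K\ \prod_{w\mid v\text{ in }L^K}c_w(E/L^K)^{n_K},
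\]
where $c_w$ is the local Tamagawa number. Then $\prod_Kc(E/L^K)^{n_K}=\prod_vc_v(\Theta)$, and $c_v(\Theta)=1$ at the places of good reduction. The following local calculation uses the method of \cite{DD}.

\begin{lemma}\label{local}
Let $v$ be a place of multiplicative reduction, and let $I\leq D\leq G$ be the inertia and decomposition groups of a place of $L$ above $v$.
\begin{itemize}
\item If the reduction is split, then $c_v(\Theta)=\C_\Theta(\Z[G/D])$.
\item If it is non-split and $(D:I)$ is odd, then $c_v(\Theta)$ is a power of $2$.
\item If it is non-split and $(D:I)$ is even, then $c_v(\Theta)=\C_\Theta(\Z[G/D'])/\C_\Theta(\Z[G/D])$ up to a power of $2$, where $D'$ is the subgroup of index $2$ in $D$ containing $I$.
\end{itemize}
\end{lemma}
\begin{proof}
The places $w$ of $L^K$ above $v$ correspond to the $D$-orbits on $G/K$. If $e_w$ and $f_w$ are the ramification index and residue degree of $w$ over $v$, the orbit has length $e_wf_w$ and consists of $f_w$ orbits of $I$. The operation $Y\mapsto I\backslash Y$ takes $\Theta$ to a relation of the cyclic group $D/I$, hence to zero. Therefore, for any function $u$ from the positive integers to $\Q^\times$,
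\begin{equation}\label{residue}
\prod_K\prod_{w\mid v}u(f_w)^{n_K}=1.
\end{equation}

For any $T\leq G$, the first equality of Lemma \ref{product} can be rewritten as
\[
\C_\Theta(\Z[G/T])=\prod_K\prod_O\big(|O|/|T|\big)^{n_K},
\]
where $O$ runs over the $T$-orbits on $G/K$. When $D'$ exists, the $D$-orbit attached to $w$ splits into two $D'$-orbits of equal length if $f_w$ is even, and is a single $D'$-orbit otherwise. Using (\ref{residue}), we obtain
\[
\C_\Theta(\Z[G/D])=\prod_K\prod_{w\mid v}e_w^{n_K},\qquad
\frac{\C_\Theta(\Z[G/D'])}{\C_\Theta(\Z[G/D])}=\prod_K\prod_{w\mid v,\ 2\mid f_w}e_w^{n_K}.
\]

Let $N$ be the valuation at $v$ of the minimal discriminant of $E$. The reduction at $w$ is split if and only if it is split at $v$ or $f_w$ is even. In that case $c_w=Ne_w$, and otherwise $c_w\in\{1,2\}$. The powers of $N$ cancel by (\ref{residue}), and the lemma follows.
\end{proof}

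\begin{lemma}\label{realize}
Let $H=P\rtimes C$ be a $p$-hypoelementary subgroup of $G$. There is a Galois extension of number fields $L/k$ with group $G$ in which $H$ is the decomposition group of a finite place.
\end{lemma}
\begin{proof}
Let $F/\Q_p$ be unramified of degree $d\geq\dim V_H$, and let $F'/F$ be unramified with group $C$. Let $\mathcal G$ be the Galois group over $F$ of the maximal pro-$p$ extension of $F'$. Since $p$ is odd, $F'$ contains no primitive $p$-th root of unity. By Shafarevich's theorem (\cite{NSW}, Chapter VII, \S5), the normal Sylow $p$-subgroup of $\mathcal G$ is then a free pro-$p$ group, so $\mathrm{cd}_p\,\mathcal G\leq1$.

By local class field theory, the Frattini quotient of this subgroup is $F'^\times/F'^{\times p}$. The $p$-adic logarithm and the normal basis theorem for the residue field show that this $C$-module is $\F_p\oplus\F_p[C]^d$. Hence $\mathcal G$ maps onto $V_H\rtimes C$. Since $\mathrm{cd}_p\,\mathcal G\leq1$ and $\Phi(P)$ is a $p$-group, this map lifts to $H$ (\cite{NSW}, Chapter III, \S5). The lift is surjective because $\Phi(P)\leq\Phi(H)$. We thus have a Galois extension $F_H/F$ with group $H$.

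Choose a number field $k_0$ with a place $v_0$ whose completion is $F$. Put $n=|G|$ and embed $G$ in $S_n$ by the regular action. By Krasner's lemma and Hilbert's irreducibility theorem with weak approximation, there is a polynomial $g\in k_0[x]$ of degree $n$, with Galois group $S_n$, such that $F[x]/(g)\cong F_H^{(G:H)}$. Let $L$ be its splitting field. A decomposition group above $v_0$ is isomorphic to $H$ and acts freely on the roots of $g$. It is therefore conjugate in $S_n$ to the subgroup $H$ of $G$. So some place of $L$ has decomposition group exactly $H$, and we may take $k=L^G$.
\end{proof}

We now deduce Theorem \ref{tam}. If (ii) holds, Formula \ref{f1} shows that $\C_\Theta(\Z[X])$ is a $p$-adic unit for every $G$-set $X$. Then (i) follows from Lemma \ref{local}.

Suppose that (ii) fails. Among the $p$-hypoelementary subgroups with $z(H)=1$ and $m_H(\Theta)\neq0$, choose one of least order. Since $m_H(G/H)=(N_G(H):H)$, Formula \ref{f1} gives
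\[
v_p(\C_\Theta(\Z[G/H]))=-\delta(H)\,m_H(\Theta)\neq0.
\]
Take $L/k$ as in Lemma \ref{realize}, and let $v$ be the place of $k$ below a place with decomposition group $H$. By the Chinese remainder theorem, there is a nonzero $a\in\mathcal O_k$, divisible by $v$, such that $a(1+432a)$ is a unit at every other finite place ramified in $L/k$. Indeed, above $2$ and $3$ one can take $a\equiv1$, and elsewhere one has to avoid two residues in a field with at least five elements.

The curve
\[
E:\ y^2+xy=x^3+a
\]
has $c_4=1$ and discriminant $-a(1+432a)\neq0$. It is therefore semistable, and it has split multiplicative reduction at $v$. Its other bad places are unramified in $L/k$ and so have cyclic decomposition groups. By Formula \ref{f1} and Lemma \ref{local}, they contribute $p$-adic units. Hence
\[
v_p\Big(\prod_Kc(E/L^K)^{n_K}\Big)=-\delta(H)\,m_H(\Theta)\neq0,
\]
so (i) fails. This completes the proof of Theorem \ref{tam}.

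\end{document}
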